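# Discrete spectrum of the Sinh-Gordon Hamiltonian from one Cauchy–Schwarz inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guillarmou, Gunaratnam and Vargas proved that the Sinh-Gordon Hamiltonian on the circle has discrete spectrum, a unique positive ground state and rapidly decaying eigenfunctions for every $\gamma\in(0,2)$. We give a short proof that uses no moment bounds for Gaussian multiplicative chaos, only the fact that the chaos is finite and nonzero. One Cauchy–Schwarz inequality gives both compactness and a pointwise bound on the eigenfunctions that implies their weighted $L^p$ bounds. For completeness we then derive the infinite-cylinder measure and its vertex correlations.

## 1. The theorem

### The model

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$. Let $\nu$ be the law of
$$\varphi(\theta)=\sum_{n\ge1}n^{-1/2}(x_n\cos n\theta-y_n\sin n\theta),$$
where the $x_n,y_n$ are independent standard Gaussians. A state is $x=c+\varphi$, also written $(c,\varphi)$, with $c\in\mathbb R$. Put $m=dc\otimes\nu$ and $\mathcal H=L^2(m)$, with inner product $(\cdot,\cdot)$. It suffices to consider real functions.

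Under a probability $P$, let $x_n(t),y_n(t)$, $t\in\mathbb R$, be independent stationary Ornstein–Uhlenbeck processes with covariance $e^{-n|t-t'|}$, and let $\varphi_t$ be the corresponding field. Let $B$ be an independent two-sided Brownian motion with $B_0=0$. Then
$$X_t=c+B_t+\varphi_t$$
is a continuous Markov process in $H^{-s}(\mathbb T)$, $s>0$. Write $E_x$ for expectation given $X_0=x$, and $E_m=\int m(dx)E_x=\int dc\,E$. The measure $E_m$ is invariant under time translation and time reversal.

Fix $\mu>0$ and $\gamma\in(0,2)$. Let $\varphi^K$ be the sum of the first $K$ modes and let $\sigma_K^2=\sum_{n\le K}1/n$. The chaos measures are
$$M^\pm=\lim_{K\to\infty}e^{\pm\gamma(B_t+\varphi_t^K(\theta))-\gamma^2\sigma_K^2/2}\,dt\,d\theta .$$
We use the basic existence theorem on which the definition of the model rests:

> **(G)** For $a<b$, the masses of $[a,b]\times\mathbb T$ converge almost surely to limits in $(0,\infty)$.

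This goes back to Kahane [K]. Convergence in $L^1$ is in [B, Theorem 1.1], and conditioning on the first $K$ modes identifies that limit with ours, as in [B, §5]. Positivity then holds almost surely because it is a tail event of the modes.

Define
$$A_{a,b}=\mu e^{\gamma c}M^+([a,b]\times\mathbb T)+\mu e^{-\gamma c}M^-([a,b]\times\mathbb T),\qquad A_t=A_{0,t},$$
$$T_tf(x)=E_x\big[e^{-A_t}f(X_t)\big].$$

**Theorem 1** ([GGV, Theorem 1.1]). *We have $T_t=e^{-tH}$ for a densely defined, positive, self-adjoint operator $H$ on $\mathcal H$, and the following hold.*

1. *$H$ has discrete spectrum $0<\lambda_0<\lambda_1\le\lambda_2\le\cdots\to\infty$, with an orthonormal basis of eigenfunctions $\psi_j$. The ground state $\psi_0$ is unique up to a scalar and can be chosen strictly positive a.e.*
2. *$e^{N|c|}\psi_j\in L^p(m)$ for all $j\ge 0$, $N\ge0$ and $1\le p<\infty$.*
3. *$e^{-tH}f=\sum_je^{-t\lambda_j}(f,\psi_j)\psi_j$ for all $f\in\mathcal H$.*

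The range of $p$ in (2) is the one established in [GGV, §3.4].

### Previous work

The only proof I know is the one in [GGV, §3]. After constructing the semigroup, it has four steps.

- It represents the kernel of $T_t$ by a free field conditioned on both boundary circles of an annulus, using the free amplitude from [GKRV].
- It shows that this kernel is square integrable, using negative moments of the chaos and estimates on harmonic extensions.
- It proves three mapping properties between weighted $L^p$ spaces, using $L^p$ bounds for Hermite polynomials, a bound on the number of partitions, and negative moments of all orders.
- It uses positive moments of the chaos to show that $T_t$ improves positivity.

That paper also identifies $H$ with a Friedrichs extension. This is not part of Theorem 1 and is not needed here. Later work addresses other questions: the free energy on the torus [BOW], the mass gap of the hierarchical model [ABHZ], and the mass gap in the plane for $\gamma<\sqrt2$ [ABBD].

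### What is new

We replace the first three steps by Lemma 3 below, and the fourth becomes one sentence. The interacting kernel, the chaos moment bounds and the $L^p$ mapping theory all disappear. The reason is that no *rate* of confinement is needed: it is enough that $A_t\to\infty$ as $|c|\to\infty$.

The proof also gives a pointwise bound. Put
$$\kappa_t(\varphi)=\prod_{n\ge1}\frac1{1-e^{-4nt}}\exp\Big(\frac{x_n^2+y_n^2}{1+e^{2nt}}\Big).$$
Then for all $j$, $N\ge0$ and $t>0$,
$$|\psi_j(c,\varphi)|\le C_{j,N,t}\,e^{-N|c|}\,\kappa_t(\varphi)^{1/2}\quad\text{a.e.}\tag{1}$$

The remaining tools are classical, and we prove what we use. They are Mehler's formula with a product argument in the style of Kakutani [Ka], the Perron–Frobenius argument [RS, §XIII.12], and truncated exponential weights as in Agmon [A]. Mehler's kernel and Perron–Frobenius also appear in [GGV].

Section 2 is the entire proof of Theorem 1. Sections 3 and 4 derive its consequences.

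## 2. Proof of Theorem 1

### The semigroup

We use three properties of $A$.

**(A1)** *$A_{a,b}$ is a function of $X|_{[a,b]}$, is a.s. additive over adjacent intervals, and is covariant under time translation and reversal.* Indeed, a.s. $A_{a,b}=\lim_K\int_a^bU_K(X_t)\,dt$, where
$$U_K(c,\varphi)=2\mu e^{-\gamma^2\sigma_K^2/2}\int_{\mathbb T}\cosh\big(\gamma(c+\varphi^K(\theta))\big)\,d\theta .$$
We take the lower limit to define $A_{a,b}$ on every path.

**(A2)** *For each $c$, $A_t\to0$ in probability as $t\downarrow0$.* Indeed, Fatou's lemma gives $EA_t\le4\pi\mu\cosh(\gamma c)\int_0^te^{\gamma^2r/2}dr$.

**(A3)** *For $t>0$, almost surely $0<A_t<\infty$ for all $c$, and $A_t\to\infty$ as $|c|\to\infty$.* This is immediate from (G).

By definition,
$$(\tilde f,T_tf)=E_m\big[\tilde f(X_0)e^{-A_t}f(X_t)\big].\tag{2}$$
Stationarity and Cauchy–Schwarz show that $T_t$ is a contraction. By (A1), time reversal makes it symmetric and the Markov property makes it a semigroup.

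Let $f$ be bounded, continuous and zero for large $|c|$. By (A2) and dominated convergence, $(f,T_tf)\to\|f\|^2$ as $t\downarrow0$. Hence $\|T_tf-f\|^2\le2\|f\|^2-2(f,T_tf)\to0$. Such $f$ are dense, so the semigroup is strongly continuous. Therefore $T_t=e^{-tH}$ with $H\ge0$ self-adjoint.

### A Gaussian computation

**Lemma 2.** *Let $t>0$. Then $\kappa_t\in L^q(\nu)$ whenever $0<2q<1+e^{2t}$, in particular for $q=1$. The law of $(\varphi_0,\varphi_t)$ has an a.e. positive density $k_t$ with respect to $\nu\otimes\nu$, and*
$$\int k_t(\varphi,\varphi')^2\,\nu(d\varphi')\le\kappa_t(\varphi)\quad\text{for a.e. }\varphi .$$

*Proof.* By independence,
$$\int\kappa_t^q\,d\nu=\prod_{n\ge1}(1-e^{-4nt})^{-q}\Big(1-\frac{2q}{1+e^{2nt}}\Big)^{-1}<\infty .$$
Relative to two independent standard Gaussians, a pair with correlation $\rho$ has density
$$r_\rho(v,v')=(1-\rho^2)^{-1/2}\exp\frac{2\rho vv'-\rho^2(v^2+v'^2)}{2(1-\rho^2)} .$$
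Completing the square gives
$$\int r_\rho(v,v')^2\,\frac{e^{-v'^2/2}}{\sqrt{2\pi}}\,dv'=(1-\rho^4)^{-1/2}\exp\frac{\rho^2v^2}{1+\rho^2}.$$
So the products $k_t^K=\prod_{n\le K}r_{e^{-nt}}(x_n,x_n')\,r_{e^{-nt}}(y_n,y_n')$ satisfy $\int(k^K_t)^2\nu(d\varphi')\le\kappa_t(\varphi)$. They form an $L^2$-bounded martingale under $\nu\otimes\nu$. Its limit $k_t$ gives the correct mass to every cylinder set, so it is the required density. The bound passes to the limit by Fatou's lemma.

Finally, $\log r_{e^{-nt}}$ has $L^1$ norm $O(e^{-nt})$. The series of logarithms therefore converges absolutely a.e., and $k_t>0$ a.e. ∎

### The key inequality

Let $g_t$ be the density of $B_t$. For $f\in\mathcal H$ put $u_f(c)=\int f(c,\varphi)^2\,\nu(d\varphi)$, so that $\int u_f\,dc=\|f\|^2$.

**Lemma 3.** *For each $t>0$ there is a function $\delta_t$ with $\delta_t(c)\to0$ as $|c|\to\infty$ such that, for all $f\in\mathcal H$ and $c\in\mathbb R$,*
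$$|T_tf(c,\varphi)|^2\le\kappa_t(\varphi)\,(g_t*u_f)(c),\tag{3}$$
$$u_{T_tf}(c)\le\delta_t(c)\,(g_t*u_f)(c).\tag{4}$$
*Here (3) holds for $\varphi$ outside a null set that does not depend on $f$ or $c$.*

*Proof.* Write $k=k_t(\varphi_0,\varphi_t)$. For a.e. $\varphi$, the law of $(B_t,\varphi_t)$ given $\varphi_0=\varphi$ is $g_t(b)\,db\otimes k_t(\varphi,\varphi')\nu(d\varphi')$. By Cauchy–Schwarz,
$$\big(E_{c,\varphi}[e^{-A_t}|f(X_t)|]\big)^2\le E_{c,\varphi}\big[ke^{-2A_t}\big]\;E_{c,\varphi}\big[f(X_t)^2/k\big]=E_{c,\varphi}\big[ke^{-2A_t}\big]\,(g_t*u_f)(c).$$
Since $E_{c,\varphi}[k]=\int k_t(\varphi,\varphi')^2\nu(d\varphi')\le\kappa_t(\varphi)$, we get (3).

Integrating over $\varphi$ instead gives (4), with $\delta_t(c)=E[ke^{-2A_t}]$. Since $Ek\le\int\kappa_t\,d\nu<\infty$, (A3) and dominated convergence give $\delta_t(c)\to0$. ∎

### Discrete spectrum

Let $f_n\to0$ weakly, with $\|f_n\|\le1$. Since $g_1\le1$, (3) gives
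$$|T_1f(c,\varphi)|^2\le\kappa_1(\varphi)\|f\|^2 .$$
Thus for a.e. $x$ the map $f\mapsto T_1f(x)$ is a bounded linear functional, and so $T_1f_n(x)\to0$. On $\{|c|\le L\}$ apply dominated convergence with majorant $\kappa_1$. On the complement apply (4). This gives
$$\limsup_n\|T_1f_n\|^2\le\sup_{|c|>L}\delta_1(c),$$
and the right side tends to $0$ as $L\to\infty$.

Hence $T_1=e^{-H}$ is compact. By the spectral theorem, $H$ has an orthonormal eigenbasis with eigenvalues $\lambda_j\to\infty$, and part (3) of the theorem follows.

### The ground state

If $f,\tilde f\ge0$ are nonzero, then
$$(\tilde f,T_1f)>0,\tag{5}$$
because in (2) we have $e^{-A_1}>0$ a.s., and $(X_0,X_1)$ has the positive density $g_1(c'-c)k_1(\varphi,\varphi')$ with respect to $m\otimes m$.

Let $\psi=\psi^+-\psi^-$ be a normalised eigenfunction for $\lambda_0$. Then
$$e^{-\lambda_0}=\|T_1\|\ge(|\psi|,T_1|\psi|)=e^{-\lambda_0}+4(\psi^+,T_1\psi^-).$$
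By (5), one of $\psi^\pm$ vanishes, so we may assume $\psi\ge0$. By (5) again, $\psi=e^{\lambda_0}T_1\psi>0$ a.e. Two such functions cannot be orthogonal, so $\lambda_0$ is simple. Since $A_1>0$,
$$e^{-\lambda_0}=E_m[\psi_0(X_0)e^{-A_1}\psi_0(X_1)]<E_m[\psi_0(X_0)\psi_0(X_1)]\le1 .$$
Thus $\lambda_0>0$, which completes part (1).

### Decay of eigenfunctions

Fix $j$, $N$ and $t$, and let $u=u_{\psi_j}$. Then $\int u=1$, and (4) gives
$$u\le e^{2\lambda_jt}\,\delta_t\cdot(g_t*u).$$
For $\Lambda\ge1$, the bounded weight $w(c)=\min(e^{2N|c|},\Lambda)$ satisfies $w(c+b)\le e^{2N|b|}w(c)$. Hence $\int w\,(g_t*u)\le D\int wu$, where $D=Ee^{2N|B_t|}$.

Choose $L$, independent of $\Lambda$, so that $De^{2\lambda_jt}\delta_t(c)\le\frac12$ for $|c|>L$. Splitting the integral at $|c|=L$ gives
$$\int wu\le e^{2NL}+\tfrac12\int wu .$$
The integral is finite, so it is at most $2e^{2NL}$. Letting $\Lambda\to\infty$ gives $\int e^{2N|c|}u\,dc\le2e^{2NL}$. Therefore
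$$e^{2N|c|}(g_t*u)(c)\le2e^{2NL}\sup_b e^{2N|b|}g_t(b)<\infty .$$
Inserting this in (3), with $\psi_j=e^{\lambda_jt}T_t\psi_j$, proves the pointwise bound (1).

Given $p<\infty$, choose $t$ with $p<1+e^{2t}$ and apply that bound with $N+1$ in place of $N$. Then
$$|e^{N|c|}\psi_j|^p\le Ce^{-p|c|}\kappa_t^{p/2},$$
which is integrable by Lemma 2. This proves part (2), and Theorem 1. ∎

**Remark.** Only (A1)–(A3) were used. The same proof therefore covers any finite sum of Wick exponentials $\sum_i\mu_i\,{:}e^{\gamma_iX}{:}$ with $\mu_i>0$, $|\gamma_i|<2$ and exponents of both signs.

## 3. The measure on the infinite cylinder

This section and the next recover the results that [GGV] deduce from Theorem 1. The transfer-operator and Cameron–Martin arguments follow their approach. We include them to show that negative moments of the chaos are unnecessary here too.

On $[-\ell,\ell]\times\mathbb T$ define
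$$\langle F\rangle_\ell=\frac{E_m[Fe^{-A_{-\ell,\ell}}]}{E_m[e^{-A_{-\ell,\ell}}]} .$$

**Theorem 4** ([GGV, Theorem 1.2]). *The denominator is finite and positive. There is a probability measure $\langle\cdot\rangle$ on $C(\mathbb R,H^{-s}(\mathbb T))$ such that, for every bounded measurable function $F$ of $X|_{[a,b]}$,*
$$\lim_{\ell\to\infty}\langle F\rangle_\ell=\langle F\rangle=e^{\lambda_0(b-a)}E_m\big[\psi_0(X_a)\,Fe^{-A_{a,b}}\,\psi_0(X_b)\big].\tag{6}$$

*Proof.* We use Prékopa's theorem [P]: marginals of a log-concave function on Euclidean space are log-concave.

A Riemann sum $S$ for $\int_0^tU_K(X_r)\,dr$ is a jointly convex function of $c$ and a finite-dimensional standard Gaussian vector. So $c\mapsto Ee^{-S}$ is log-concave. Refining the sum and then letting $K\to\infty$, bounded convergence shows that $c\mapsto Ee^{-A_t}$ is log-concave. By (A3) this function is positive and tends to $0$ at $\pm\infty$. It therefore decays exponentially and is integrable. This proves the first claim.

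It also shows that $\eta_t(x)=E_xe^{-A_t}$ lies in $L^1\cap L^\infty\subset\mathcal H$. Since $\eta_t=T_{t-1}\eta_1$ for $t\ge1$, Theorem 1 gives
$$e^{\lambda_0t}\eta_t\to\beta\psi_0\ \text{ in }\mathcal H,\qquad\beta=e^{\lambda_0}(\eta_1,\psi_0)>0 .$$
By the Markov property and time reversal,
$$\langle F\rangle_\ell=\|\eta_\ell\|^{-2}\,E_m\big[\eta_{\ell+a}(X_a)\,Fe^{-A_{a,b}}\,\eta_{\ell-b}(X_b)\big].$$
The expectation is a bounded bilinear form in the two functions $\eta$. Hence $\langle F\rangle_\ell$ converges to the right side of (6).

That expression defines a probability measure on $C([a,b],H^{-s})$. These measures are consistent, because they are limits of consistent ones. Kolmogorov's extension theorem for Polish spaces gives $\langle\cdot\rangle$. ∎

Put $Q=2/\gamma+\gamma/2$. The finite-cylinder measure of radius $R$ is defined in [GGV, §4.3] as the image under $X\mapsto X(\cdot/R)$ of the radius-one measure with half-length $\ell/R$ and coupling $\mu_R=\mu R^{\gamma Q}$. So (6) with coupling $\mu_R$ gives the limit and the scaling formula for every $R>0$.

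## 4. Vertex correlations

For $z=(t,\theta)$ and $z'=(t',\theta')$, the covariance of $\varphi$ is
$$G(z,z')=-\log|1-e^{-|t-t'|+i(\theta-\theta')}| .$$
It is harmonic for $t\ne t'$. If $d$ is the distance on the cylinder, $G+\log d$ extends continuously by $0$ to the diagonal. Let $\Gamma(z,z')=E[B_tB_{t'}]+G(z,z')$.

Let $\varphi^\epsilon(z)$ be the average of $\varphi$ on the circle of radius $\epsilon$ about $z$, and set
$$V^\epsilon_\alpha(z)=\epsilon^{\alpha^2/2}e^{\alpha(c+B_t+\varphi^\epsilon(z))}.$$
For a function $h$ on the cylinder, write $h_t=h(t,\cdot)$. Let $A^h$ denote $A$ with $M^\pm$ replaced by $e^{\pm\gamma h}M^\pm$.

To decide when correlations vanish we quote, as [GGV] do, the Seiberg bound ([DKRV, Lemma 3.3], [RV, Lemma 2.7]):

> **(S)** For fixed $z_0$, the function $d(\cdot,z_0)^{-\gamma\alpha}$ is a.s. $M^\pm$-integrable near $z_0$ if $\alpha<Q$, and a.s. not integrable if $\alpha\ge Q$.

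**Theorem 5** (cf. [GGV, Theorem 1.3]).

*(a) Let $z_i=(t_i,\theta_i)$ be finitely many distinct points of $(a,b)\times\mathbb T$, let $\alpha_i\in\mathbb R$, and put $h=\sum_i\alpha_i\Gamma(\cdot,z_i)$. Then $\langle\prod_iV^\epsilon_{\alpha_i}(z_i)\rangle$ has the finite limit*
$$\Big\langle\prod_iV_{\alpha_i}(z_i)\Big\rangle=e^{\lambda_0(b-a)+W}E_m\Big[e^{c\sum_i\alpha_i}\,\psi_0(X_a+h_a)\,e^{-A^h_{a,b}}\,\psi_0(X_b+h_b)\Big],\tag{7}$$
*where $W=\frac12\sum_i\alpha_i^2|t_i|+\sum_{i<j}\alpha_i\alpha_j\Gamma(z_i,z_j)$. The limit is nonzero if and only if $|\alpha_i|<Q$ for all $i$.*

*(b) For one insertion at $0$, the limit $\psi_0(\cdot+h_0):=\lim_{r\downarrow0}\psi_0(\cdot+h_r)$ exists in $L^1(m)$, and $\langle V_\alpha(0)\rangle=\|e^{\alpha c/2}\psi_0(\cdot+h_0)\|^2$.*

*(c) Let $C_{ij}(t)$ be the covariance of $V_{\alpha_i}(0,\theta_i)$ and $V_{\alpha_j}(t,\theta_j)$. For $|t|\ge\tau>0$,*
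$$C_{ii}(t)\ge0,\qquad|C_{12}(t)|\le e^{-(\lambda_1-\lambda_0)(|t|-\tau)}\sqrt{C_{11}(\tau)C_{22}(\tau)} .$$

*(d) The correlations for radius $R$ and coupling $\mu$ equal $R^{\sum_i\alpha_i^2/2}$ times those for radius $1$ and coupling $\mu_R$ at the points $z_i/R$.*

For $a=0$, (7) is the formula of [GGV], except that the pair term in $W$ is omitted from their display.

*Proof.* Smooth shifts preserve $m$-null sets. By (1) and $(v+v')^2\le2v^2+2v'^2$, every smooth function $\chi$ on $\mathbb T$ satisfies
$$\psi_0(c+\varphi+\chi)\le Ce^{-N|c|}\kappa_1(\varphi).\tag{8}$$
Here $C$ depends on $N$ and on a bound for the coordinates of $\chi$. Also $\kappa_1\in L^2(\nu)$, since $4<1+e^2$.

(a) Formula (6) extends to $F\ge0$ by monotone convergence. Let $Y=\sum_i\alpha_i(B_{t_i}+\varphi^\epsilon(z_i))$. The form of $G$ gives $\epsilon^{\sum_i\alpha_i^2/2}e^{EY^2/2}\to e^W$.

By the Cameron–Martin formula, the weight $e^{Y-EY^2/2}$ shifts the field by $h^\epsilon(z)=E[Y(B_t+\varphi_t(\theta))]$. So the regularised correlation is $1+o(1)$ times the right side of (7) with $h^\epsilon$ in place of $h$. For small $\epsilon$, the mean value property gives $h_a^\epsilon=h_a$ and $h^\epsilon_b=h_b$.

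On $[a,b]\times\mathbb T$, the function $h^\epsilon$ equals $-\sum_i\alpha_i\log\max(d(\cdot,z_i),\epsilon)$ plus a uniformly convergent continuous function. Thus $h^\epsilon\to h$ off the points $z_i$, which a.s. carry no mass, and $e^{\pm\gamma h^\epsilon}\le C(1+e^{\pm\gamma h})$. It follows that $A_{a,b}^{h^\epsilon}\to A_{a,b}^h$ a.s., by dominated convergence if the limit is finite and by Fatou's lemma otherwise.

The remaining factor $e^{c\sum_i\alpha_i}\psi_0(X_a+h_a)\psi_0(X_b+h_b)$ is $E_m$-integrable, by (8) with $N>|\sum_i\alpha_i|$. Dominated convergence gives (7). By (S), applied to both signs, $A^h_{a,b}$ is a.s. finite if all $|\alpha_i|<Q$ and a.s. infinite otherwise.

(b) Here $h=\alpha G(\cdot,0)$ is even in $t$. Take $[a,b]=[-1,1]$ in (7) and condition on $X_0$. This gives $\langle V_\alpha(0)\rangle=\|e^{\alpha c/2}\Psi\|^2$, where
$$\Psi(x)=e^{\lambda_0}E_x\big[e^{-A^h_{0,1}}\psi_0(X_1+h_1)\big].$$
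Starting the process from $x+h_r$ adds $h_{t+r}$ to $X_t$. The eigenvalue equation therefore gives
$$\psi_0(x+h_r)=e^{\lambda_0}E_x\big[e^{-A^{h(\cdot+r,\cdot)}_{0,1}}\psi_0(X_1+h_{1+r})\big].$$
As $r\downarrow0$, the exponent converges to $-A^h_{0,1}$ by the argument in (a). Translation in Cameron–Martin directions is strongly continuous from $L^2(\nu)$ to $L^1(\nu)$. Together with (8), this gives $\psi_0(\cdot+h_{1+r})\to\psi_0(\cdot+h_1)$ in $L^1(m)$. Hence $\psi_0(\cdot+h_r)\to\Psi$ in $L^1(m)$.

(c) By time reversal we may assume $t>0$. The functions
$$\xi_i(x)=e^{2\epsilon\lambda_0}E_x\big[V^\epsilon_{\alpha_i}(\epsilon,\theta_i)\,e^{-A_{2\epsilon}}\psi_0(X_{2\epsilon})\big]$$
lie in $\mathcal H$, by Jensen's inequality and (1). Apply (6), the Markov property and time reversal. The regularised one-point functions are $(\xi_i,\psi_0)$, and for $t>2\epsilon$ the two-point functions are $(\xi_i,e^{-(t-2\epsilon)(H-\lambda_0)}\xi_j)$. Therefore
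$$C^\epsilon_{ij}(t)=\sum_{n\ge1}e^{-(t-2\epsilon)(\lambda_n-\lambda_0)}(\xi_i,\psi_n)(\xi_j,\psi_n).$$
This is nonnegative for $i=j$. For $2\epsilon<\tau$, Cauchy–Schwarz gives the stated bound for $C^\epsilon$. Let $\epsilon\to0$ and use (a).

(d) Dilation turns a circle of radius $\epsilon$ about $z$ into one of radius $\epsilon/R$ about $z/R$, and $\epsilon^{\alpha^2/2}=R^{\alpha^2/2}(\epsilon/R)^{\alpha^2/2}$. ∎

In particular, (c) with $\tau=1/R$ and (d) show that covariances on the cylinder of radius $R$ decay for $|t|\ge1$ at rate at least $(\lambda_1-\lambda_0)/R$, with the eigenvalues taken at coupling $\mu_R$.
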